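# A short proof of the Lazebnik–Ustimenko–Woldar theorem by 2×2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We arrange the coordinates of a vertex of the graph $D(k,q)$ as a $2\times2$ matrix of polynomials. The defining equations become column operations, and $D(k,q)$ becomes a coset graph. Every part of the Lazebnik–Ustimenko–Woldar theorem on its components $CD(k,q)$ then takes a few lines. Transitivity is left multiplication, the component invariants are the coefficients of the determinant, and the girth bound is the identity $\det(W-I)=2-\operatorname{tr}W$. Shortest cycles come from the substitution $z\mapsto\zeta z$. No earlier result about the graphs is used.

## 1. The theorem and its earlier proofs

Let $q$ be a prime power and $k\ge2$. *Points* $p$ and *lines* $l$ are the elements of two copies of $\mathbb F_q^k$. The coordinates of a point or line $u$ are named by the first $k$ terms of

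$$u_1,\ u_{11},\ u_{12},\ u_{21},\ u_{22},\ u'_{22},\ u_{23},\ u_{32},\ \dots,\ u_{ii},\ u'_{ii},\ u_{i,i+1},\ u_{i+1,i},\ \dots \tag{1}$$

Put $p_{01}=p_1$, $p_{10}=0$, $l_{01}=0$, $l_{10}=l_1$ and $u'_{11}=u_{11}$. In the bipartite graph $D(k,q)$, the point $p$ is adjacent to the line $l$ if the equations

$$\begin{aligned}
l_{ii}-p_{ii}&=l_1\,p_{i-1,i}, &\qquad l_{i,i+1}-p_{i,i+1}&=p_1\,l_{ii},\\
l_{i+1,i}-p_{i+1,i}&=l_1\,p'_{ii}, & l'_{ii}-p'_{ii}&=p_1\,l_{i,i-1}
\end{aligned}\qquad(i\ge1)\tag{2}$$

hold whenever the coordinate on the left is among the first $k$. By convention, $D(1,q)=D(2,q)$.

**Theorem** (Lazebnik, Ustimenko and Woldar [5, Theorem 3.2]). *Let $k\ge1$, $n=\max(k,2)$ and $t=\lfloor (k+2)/4\rfloor$. Let $N$ be the number of components of $D(k,q)$. The components are all isomorphic, and any one of them, $CD(k,q)$, has the following properties.*

1. *It is connected, bipartite and $q$-regular, of order $v=2q^n/N\le 2q^{k-t+1}$.*
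2. *Its automorphism group is transitive on points, on lines and on edges.*
3. *For odd $k$ its girth is at least $k+5$, with equality if $q\equiv1\pmod{(k+5)/2}$.*
4. *It has $vq/2=2^{-1-1/n}N^{1/n}v^{1+1/n}$ edges.*

In [5], $k$ is written in place of $n$. The distinction only accounts for the convention $D(1,q)=D(2,q)$.

### Earlier proofs

The known proof consists of four separate arguments; see the survey [6].

- **Transitivity.** Lazebnik and Ustimenko [4] write down families of automorphisms coordinate by coordinate, check them against (2), and compose them to clear one coordinate at a time.
- **The girth bound.** This was also proved in [4]. The simplest proof I know of is Taranchuk's [9]. It uses a covering map to an auxiliary graph introduced by Ustimenko, followed by two inductions, and it assumes the transitivity theorem.
- **The number of components.** The proof in [5] exhibits $t-1$ quadratic invariants and refers to a separate report for their verification. Zhang, Cheng, Tang and Xu [11] recently gave a new verification by telescoping identities.
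- **Equality in (3).** Füredi, Lazebnik, Seress, Ustimenko and Woldar [3] obtain this by constructing an automorphism of order $(k+5)/2$. Cheng, Chen and Tang [1, 2] extended it using closed formulas for the coordinates along a walk.

### What is new

The theorem is not new; the proof is. One explicit matrix model of $D(k,q)$, the Lemma below, gives all four statements. There is no induction, no auxiliary graph, no list of automorphisms and no invariant to verify by expansion. The argument is the same for all $q$ and all $k\ge2$. To my knowledge, this model and the resulting proof have not appeared before.

Several ingredients have precedents. The graphs were originally derived from the affine root system $\tilde A_1$ (see [4, 10]), which suggests $2\times2$ matrices over power series. Descriptions by cosets in abstract groups occur in Ustimenko's work. Obtaining large girth from congruence quotients of matrix groups is Margulis's idea [8]. The use of the determinant to double the modulus of a trace congruence is familiar from Ramanujan graphs [7]. The cyclic symmetry in Step 4 is the idea of [3]. Finally, the walk polynomials of [1, 2, 12] are the coefficients of our matrices $W$, and an identity in [12] amounts to $\det W=1$. That paper takes transitivity and the girth bound as known.

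## 2. The matrix model

Let $k\ge2$, and set

$$a=\lceil k/2\rceil+2,\qquad b=\lfloor k/2\rfloor+2 .$$

Thus $a+b=k+4$ and $3\le b\le a\le b+1$.

Let $G$ be the set of $2\times2$ matrices over $\mathbb F_q[[z]]$ such that

- the diagonal entries contain only even powers of $z$ and have constant term $1$;
- the off-diagonal entries contain only odd powers of $z$;
- the determinant is $1$ modulo $z^4$.

These conditions are preserved by products and, by the adjugate formula, by inverses. So $G$ is a group.

Write $M\sim M'$ if **the first rows of $M$ and $M'$ agree modulo $z^a$, and the second rows agree modulo $z^b$.** Right multiplication preserves $\sim$, since it acts on each row separately. Left multiplication by an element $I+zH$ of $G$ also preserves it, since $zH(M-M')$ is divisible by $z^{b+1}$, and hence by $z^a$. The classes therefore form a group $G_k=G/{\sim}$.

For $x,y\in\mathbb F_q$, put

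$$X(x)=\begin{pmatrix}1&xz\\0&1\end{pmatrix},\qquad Y(y)=\begin{pmatrix}1&0\\yz&1\end{pmatrix}.$$

These matrices form subgroups $X$ and $Y$ of $G_k$, each of order $q$, with $X\cap Y=\{I\}$.

**Lemma.** *$D(k,q)$ is isomorphic to the graph whose points are the cosets $gY$, whose lines are the cosets $gX$, and whose edges are the elements $g\in G_k$, the edge $g$ joining $gY$ to $gX$.*

*Proof.* Write an element of $G$ as

$$\begin{pmatrix}
1-u_{11}z^2-u_{22}z^4-\cdots & \quad -u_{01}z-u_{12}z^3-u_{23}z^5-\cdots\\[2pt]
u_{10}z+u_{21}z^3+u_{32}z^5+\cdots & \quad 1+u'_{11}z^2+u'_{22}z^4+\cdots
\end{pmatrix}.$$

The determinant condition says exactly that $u'_{11}=u_{11}-u_{01}u_{10}$. The class of this matrix in $G_k$ records

- the first $a-1$ terms of $u_{01},u_{11},u_{12},u_{22},u_{23},\dots$, and
- the first $b-1$ terms of $u_{10},u'_{11},u_{21},u'_{22},u_{32},\dots$.

From $u_{12}$ onward, the list (1) alternates between these two sequences. So $G_k$ is freely parametrized by $u_{01}$, $u_{10}$ and the terms of (1) in positions $2,\dots,k$. In agreement with the conventions of Section 1, we identify the points with the elements having $u_{10}=0$, and the lines with the elements having $u_{01}=0$.

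Right multiplication by $Y(y)$ adds $yz$ times the second column to the first, so it adds $y$ to $u_{10}$. Right multiplication by $X(-x)$ subtracts $xz$ times the first column from the second, so it adds $x$ to $u_{01}$. Hence each coset $gY$ contains exactly one point, and each coset $gX$ contains exactly one line.

The cosets $lX$ and $pY$ meet if and only if $l\,X(-x)\sim p\,Y(y)$ for some $x,y$. The coefficients of $z$ in this relation say that $x=p_1$ and $y=l_1$. The higher recorded coefficients say, in the four matrix positions, that

$$\begin{aligned}
-l_{ii}&=-p_{ii}-y\,p_{i-1,i}, &\qquad -l_{i,i+1}+x\,l_{ii}&=-p_{i,i+1},\\
l_{i+1,i}&=p_{i+1,i}+y\,p'_{ii}, & l'_{ii}-x\,l_{i,i-1}&=p'_{ii}.
\end{aligned}$$

These are the equations (2). So $p$ and $l$ are adjacent exactly when $pY$ and $lX$ meet. They then meet in a single element, because $X\cap Y=\{I\}$. ∎

## 3. Proof of the theorem

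In Steps 1–4 we assume $k\ge 2$ and work in the graph of the Lemma.

### Step 1. Symmetry

The edges at a vertex are the $q$ elements of that coset, so the graph is $q$-regular. Left multiplication by $G_k$ acts by automorphisms, and it is transitive on points, on lines and on edges. Hence all components are isomorphic. An automorphism taking a vertex or edge to another one in the same component preserves that component. So each component has the same three transitivity properties.

### Step 2. There are at least $q^{t-1}$ components

Label the edge $g$ by $\det g \bmod z^b$. Since $\det X(x)=\det Y(y)=1$, edges with a common vertex have the same label. So the label is constant on each component. As $2t<b$, the $q^{t-1}$ edges

$$\operatorname{diag}\bigl(1,\ 1+c_2z^4+\dots+c_tz^{2t}\bigr),\qquad c_2,\dots,c_t\in\mathbb F_q,$$

have distinct labels. Thus $N\ge q^{t-1}$.

### Step 3. The girth is at least $2a$

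A *word of length $2m$*, where $m\ge1$, is a product

$$W=X(x_1)Y(y_1)\cdots X(x_m)Y(y_m)\qquad\text{with all }x_i,y_i\ne0,$$

computed over $\mathbb F_q[z]$ without truncation. Consecutive edges of a cycle are distinct, and they lie alternately in a common coset of $X$ and a common coset of $Y$. Going once round a cycle of length $2m$ therefore gives $gW\sim g$ for an edge $g$ and a word $W$ of length $2m$. Hence $W\sim I$.

Now

$$X(x)Y(y)=\begin{pmatrix}1+xyz^2&xz\\yz&1\end{pmatrix}=xyz^2\begin{pmatrix}1&0\\0&0\end{pmatrix}+\text{terms of lower degree}.$$

So $\operatorname{tr}W$ has degree exactly $2m$, with leading coefficient $\prod x_iy_i\neq0$. Since $\det W=1$,

$$\det(W-I)=2-\operatorname{tr}W .$$

The rows of $W-I$ are divisible by $z^a$ and $z^b$ respectively, so the left side is divisible by $z^{a+b}=z^{k+4}$. The right side is a nonzero polynomial of degree $2m$. Therefore $2m\ge k+4$, that is, $m\ge a$.

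### Step 4. The girth is $2a$ if $a$ divides $q-1$

Take $\zeta\in\mathbb F_q^*$ of order $a$. Let $T(z)=X(1)Y(1)$, so that $T(\zeta^jz)=X(\zeta^j)Y(\zeta^j)$. Then

$$W(z)=T(z)\,T(\zeta z)\cdots T(\zeta^{a-1}z)$$

is a word of length $2a$. Replacing $z$ by $\zeta z$ moves the first factor to the end, so

$$W(\zeta z)-I=T(z)^{-1}\,\bigl(W(z)-I\bigr)\,T(z).$$

Let $Kz^r$ be the lowest nonzero term of $W(z)-I$, where $K$ is a constant matrix. We have $r\ge1$ because $W(0)=I$. Since $T(0)=I$, comparing coefficients of $z^r$ gives $\zeta^rK=K$. Thus $a$ divides $r$, so $W\equiv I\pmod{z^a}$, and in particular $W\sim I$.

The successive partial products of the $2a$ factors $X(\zeta^j)$, $Y(\zeta^j)$ of $W$ therefore form a closed sequence of edges. Consecutive edges are distinct and share alternately a line and a point. This is a closed walk of length $2a$ without backtracking, so it contains a cycle of length at most $2a$. By Steps 1 and 3, every component has girth exactly $2a$.

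### Conclusion

Let $k\ge2$. The graph $D(k,q)$ has $2q^k$ vertices, so Steps 1 and 2 give parts (1) and (2). For odd $k$ we have $2a=k+5$, so Steps 3 and 4 give part (3). Substituting $q=(Nv/2)^{1/k}$ into $vq/2$ gives part (4).

The assertions for $k=1$ are those just proved for $D(2,q)$, where $v\le 2q^2$ and $a=3$. ∎

## 4. Consequences

The extremal bound of [5, Corollary 3.3] follows in the usual way.

**Corollary.** *For fixed $s\ge2$,*

$$\operatorname{ex}(v,\{C_3,\dots,C_{2s+1}\})=\Omega\bigl(v^{1+2/(3s-3+\epsilon)}\bigr),$$

*where $\epsilon=0$ for odd $s$ and $\epsilon=1$ for even $s$.*

*Proof.* Take $k=2s-3$. Then $CD(k,q)$ has girth at least $2s+2$ and order at most $2q^d$, where $d=k-t+1=(3s-3+\epsilon)/2$. Given $v\ge2^{d+1}$, choose a power $q\ge 2$ of $2$ with $2q^d\le v<2(2q)^d$. Disjoint copies of $CD(k,q)$ can cover at least half of the $v$ vertices. Together they have at least $vq/4>\frac v8(v/2)^{1/d}$ edges. ∎

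**Remark 1.** The quadratic invariant $a_r(u)$ of [5, Lemma 3.1] is the coefficient of $z^{2r}$ in $-\det u$.

**Remark 2.** The extension of part (3) by Cheng, Chen and Tang [2] also follows at once. Suppose that $a=hc$, where $h$ divides $q-1$ and $c$ is a power of the characteristic. Step 4, with $\zeta$ of order $h$, gives a word $W\equiv I\pmod{z^h}$ of length $2h$. Then $W^c$ is a word of length $2a$, and $W^c-I=(W-I)^c\equiv0\pmod{z^a}$. So the girth is again exactly $2a$.
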